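\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Om{\Omega}\def\e{\varepsilon}\def\g{\gamma}\def\G{\Gamma}
\def\p{\partial}\def\vp{\varphi}\def\iu{\mathrm{i}}\def\E{\mathrm{e}}
\def\cH{\mathcal{H}}\def\cR{\mathcal{R}}\def\cK{\mathcal{K}}
\def\cD{\mathcal{D}}\def\cU{\mathcal{U}}\def\cA{\mathcal{A}}
\def\cJ{\mathcal{J}}\def\fh{\mathfrak{h}}\def\fV{\mathfrak{V}}
\def\di{\,\mathrm{d}}\def\le{\leqslant}\def\ge{\geqslant}
\DeclareMathOperator{\RE}{Re}\DeclareMathOperator{\IM}{Im}

\begin{document}
\allowdisplaybreaks

\begin{center}
\Large\textbf{On a waveguide with arbitrarily alternating boundary conditions: exact rate of the uniform resolvent convergence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
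We study the Laplacian in a planar strip with the Dirichlet condition on the upper side and on an arbitrary closed subset of the lower side, and with the Neumann condition elsewhere. We determine, up to absolute constants, the distance from its resolvent to that of the Robin Laplacian with any coefficient $\mu\in[0,\infty]$. For bounded $\mu$ it is the local $L_2$-norm of a single harmonic function. For a periodic alternation with a small period $\e\pi$ we compute the distance for all proportions of the Dirichlet and Neumann parts. In the case of the homogenized Neumann condition, the known bound $\e\mu|\ln\e\mu|$ is replaced by the exact order $\e^{3/2}\mu$, both in $L_2$ and, with a corrector, in $W_2^1$. No translation invariant operator gives a better order of approximation.
\end{abstract}

\section{Introduction}

A quantum waveguide with infinitely many small windows can be described by the Laplacian in a strip, on one side of which the Dirichlet and Neumann conditions alternate. In the model introduced in \cite{BC}, the Dirichlet segments have length $2\e\eta$ and are repeated with period $\e\pi$. The limiting boundary condition is decided by the quantity $\mu_*:=-1/(\e\ln\eta)$. The paper \cite{BC} treats the case $\e\ln\eta\to0$, where the limit is the Dirichlet condition. Borisov, Bunoiu and Cardone \cite{BBC1} considered the case
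\begin{equation}\label{neu}
\e\ln\eta(\e)\to-\infty,\qquad \e\to+0,
\end{equation}
where it is the Neumann one. Their main result, \cite[Th.~2.1]{BBC1}, compares the perturbed resolvent with that of the Robin Laplacian with coefficient $\mu_*$. The error is bounded by
\begin{equation}\label{old}
C\e\mu_*|\ln\e\mu_*|
\end{equation}
in the operator norm in $L_2$ and, after a corrector is added, in the norm from $L_2$ into $W_2^1$.

In \cite{BBC2} the bound (\ref{old}) was extended to a finite positive limit of $\mu_*$, to magnetic operators, and to a class of non-periodic alternations. Multi-dimensional problems were studied in \cite{Sh1}, \cite{Sh2}, and more general planar ones in \cite{BK}, \cite{B23}, \cite{BS}. Some of the estimates comparing the perturbed problem with the limiting Dirichlet or Neumann one are known to be order sharp. As far as we know, however, the true accuracy of the finer Robin approximation has not been found, and the known estimates all rest on geometric assumptions about the alternation.

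In the present paper the Dirichlet part is an \emph{arbitrary} closed set, and the Robin coefficient is any $\mu\in[0,\infty]$. We prove a \emph{two-sided} estimate with absolute constants: the difference of the resolvents has the same size as one canonical corrector. For the periodic model we evaluate this size for all $\eta\in(0,\pi/2)$, so that one formula covers the Neumann, Robin and Dirichlet cases. Under (\ref{neu}) it replaces (\ref{old}) by $\e^{3/2}\mu_*$ in both norms. This order is exact, and for the inverse operators we also find the leading constant.

The exponent $3/2$ is familiar from wall laws at rough boundaries with fixed smooth data \cite{JM}, \cite{BM}. It was noticed in \cite{BM} that an averaged law of higher order does not improve it. That the torsion function governs the convergence of Dirichlet problems is also classical \cite{DG}, and quantitative comparisons for nested domains are known \cite{Bu}. In our problem the difference of the resolvents has no sign in general. A criterion for the uniform resolvent convergence in terms of multipliers was obtained in \cite{B22} for perturbations of coefficients.

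Our technique keeps from \cite{BBC1} the multiplicative form of the corrector, and (\ref{id1}) below is a version of \cite[Lm.~3.1]{BBC1}. In place of matched asymptotic expansions we use an exact positive harmonic function. The lower bound needs an operator inequality, Lemma~\ref{lmSym}. Its proof uses the idea of dividing by a superharmonic function, which we take from the work of Maz'ya and Verbitsky \cite{MV}.

Section~2 contains the statements. Arbitrary sets are treated in Section~3 and periodic ones in Section~4. Section~5 deals with the correctors and the leading constant.

\section{Formulation of the problem and the main results}

Let $\Om:=\{x\in\mathbb{R}^2: 0<x_2<\pi\}$, with upper side $\G_+$ and lower side $\G_-$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_2(\Om)$, and the latter also denotes the operator norm in this space. We write $\p_j:=\p/\p x_j$ and $\|\cdot\|_\G:=\|\cdot\|_{L_2(\G_-)}$. The letters $C$, $c$ stand for positive \emph{absolute} constants, and $A\asymp B$ means $cB\le A\le CB$.

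Let $\g\subseteq\G_-$ be a closed set. By $\fV_\g$ we denote the closure in $W_2^1(\Om)$ of the functions in $C^\infty(\overline\Om)$ whose supports are compact and disjoint from $\G_+\cup\g$. The self-adjoint operator $\cH_\g$ is defined by the form $\fh[u,v]:=(\nabla u,\nabla v)$ on $\fV_\g$. For $0\le\mu<\infty$ the operator $\cH^{(\mu)}$ is defined by the form
\[
\fh^{(\mu)}[u,v]:=(\nabla u,\nabla v)+\mu(u,v)_{L_2(\G_-)}\quad\text{on}\quad\fV_\emptyset,
\]
and $\cH^{(\infty)}$ is the Dirichlet Laplacian. All these operators are bounded below by $1/4$. We study the quantity
\[
\delta(\g,\mu):=\|(\cH_\g-\iu)^{-1}-(\cH^{(\mu)}-\iu)^{-1}\|.
\]

Let $\vp$ be the bounded generalized solution, constructed in Section~3, of
\begin{equation}\label{phi}
\Delta\vp=0\ \text{in }\Om,\quad \vp=\pi\ \text{on }\G_+,\quad \vp=0\ \text{on }\g,\quad \p_2\vp=0\ \text{on }\G_-\setminus\g.
\end{equation}
Its counterpart for the Robin condition is
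\[
\vp_\mu:=b+sx_2,\qquad b:=\frac{\pi}{1+\pi\mu},\qquad s:=1-\frac b\pi=\frac{\pi\mu}{1+\pi\mu}.
\]
With $Q_a:=(a,a+1)\times(0,\pi)$ and $[g]:=\sup_{a\in\mathbb R}\|g\|_{L_2(Q_a)}$ we put
\[
\psi:=\vp-\vp_\mu,\qquad W:=\psi/\vp_\mu,\qquad \rho:=[\psi],\qquad \cR:=(\cH^{(\mu)})^{-1}.
\]

Our first main result involves no small parameter.

\begin{thm}\label{th1}
For every closed set $\g\subseteq\G_-$ and every $\mu\in[0,\infty]$,
\begin{gather}
\delta(\g,\mu)\asymp\|W\cR\|,\label{main1}
\\
c\rho\le\delta(\g,\mu)\le C\rho\,\ln^{1/2}\big(2+\min\{\mu,\rho^{-1}\}\big).\label{main2}
\end{gather}
\end{thm}

For $\rho=0$ the last expression is understood as zero. Thus, for any family of sets and coefficients, $\delta\to0$ if and only if $\rho\to0$. For bounded $\mu$ the two quantities have the same order. The next theorem gives a purely geometric obstruction.

\begin{thm}\label{th2}
Let $I_1,\dots,I_n$ be disjoint open intervals in $\G_-\setminus\g$ lying in one segment of unit length. Then
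\[
\delta(\g,\mu)\ge c\,s\,\big(|I_1|^4+\dots+|I_n|^4\big)^{1/2}.
\]
In particular, if $n\le\e^{-1}$ and $\sum|I_j|\ge1/2$, then $\delta(\g,\mu)\ge cs\e^{3/2}$.
\end{thm}

We pass to the periodic alternation. For $0<\eta<\pi/2$ let
\[
\g_\e:=\{x\in\G_-: |x_1-\e\pi j|\le\e\eta\text{ for some }j\in\mathbb Z\},\qquad\cH_\e:=\cH_{\g_\e}.
\]
The space $\fV_{\g_\e}$ consists of the functions with zero trace on $\G_+\cup\g_\e$, so $\cH_\e$ is the operator of \cite{BC}, \cite{BBC1}. In this case we always take
\begin{equation}\label{mu}
\mu:=-\frac1{\e\ln\sin\eta},\qquad d:=\cos\eta,\qquad L:=1+|\ln d|.
\end{equation}

\begin{thm}\label{th3}
There is an absolute constant $\e_0>0$ such that for all $\e\le\e_0$ and all $\eta\in(0,\pi/2)$
\begin{equation}\label{per}
\|(\cH_\e-\iu)^{-1}-(\cH^{(\mu)}-\iu)^{-1}\|\asymp\frac{\mu}{1+\mu}\,\e^{3/2}d^2\sqrt{L(1+\e L)}.
\end{equation}
The lower bound remains true if $(\cH^{(\mu)}-\iu)^{-1}$ is replaced by any bounded operator commuting with the translations in $x_1$.
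\end{thm}

The proof also gives $\rho\asymp s\e^{3/2}d^2L^{1/2}$. Fixing $\e$ and letting $\eta\to\pi/2$, we see that the logarithmic factor in (\ref{main2}) has the right order.

For $z=\xi_1+\iu\xi_2$, $\xi_2>0$, and $q:=\E^{2\iu z}$ we define
\begin{equation}\label{X}
X(\xi):=\ln\Big|\frac{1-q+S}{2}\Big|,\quad S:=\sqrt{1-2q\cos2\eta+q^2},\quad W_\e(x):=\frac{\e\mu X(x/\e)}{1+\mu x_2},
\end{equation}
where $S=1$ at $q=0$. Let $\Pi:=(0,\pi)\times(0,\infty)$.

\begin{thm}\label{th4}
Let $\e\le\e_0$ and $0<\eta\le\pi/3$. Then
\begin{gather}
\frac{c\,\e^{3/2}\mu}{1+\mu}\le\|(\cH_\e-\iu)^{-1}-(1+W_\e)(\cH^{(\mu)}-\iu)^{-1}\|_{L_2\to W_2^1}\le\frac{C\e^{3/2}\mu}{(1+\mu)^{1/2}},\label{cor1}
\\
\|\cH_\e^{-1}-\cR-W_\e\cR-\cR W_\e\|\le\frac{C\e^2\mu}{1+\mu},\label{cor2}
\\
\|\cH_\e^{-1}-\cR\|=\frac{\|X\|_{L_2(\Pi)}}{\sqrt3}\,\frac{\pi\mu}{1+\pi\mu}\,\e^{3/2}\big(1+\mathcal O(\e^{1/4})\big),\label{cor3}
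\end{gather}
uniformly in $\eta$. Under (\ref{neu}) and for small $\e$, the operator $\cH^{(\mu)}$ in (\ref{per}), (\ref{cor1}) can be replaced by $\cH^{(\mu_*)}$. Both norms are then of exact order $\e^{3/2}\mu_*$, and
\begin{equation}\label{cor4}
\|\cH_\e^{-1}-(\cH^{(\mu_*)})^{-1}\|=\Big(\sqrt{\pi^3\zeta(3)/24}+o(1)\Big)\e^{3/2}\mu_*,
\end{equation}
where $\zeta$ is the Riemann zeta-function.
\end{thm}

\section{Uniform resolvent convergence for $\cH_\g$}

Here we prove Theorems~\ref{th1} and~\ref{th2}. For any two of our operators,
\begin{equation}\label{J}
(\cH_1-\iu)^{-1}-(\cH_2-\iu)^{-1}=\cJ_1(\cH_1^{-1}-\cH_2^{-1})\cJ_2,\qquad\cJ_k:=(1-\iu\cH_k^{-1})^{-1},
\end{equation}
where $\|\cJ_k\|\le1$ and $\|\cJ_k^{-1}\|\le\sqrt{17}$. We may therefore work with the inverse operators and with real functions. Denote
\[
\cD:=\cH_\g^{-1}-\cR,\qquad \cU:=\vp_\mu^{-1}\cR,\qquad\cK:=W\cR=\psi\,\cU,
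\]
so that $\delta(\g,\mu)\asymp\|\cD\|$. We shall show that $\cD=\cK+\cK^*+\mathcal O(\rho)$, that $\cK$ and $\cK^*$ cannot cancel each other, and that $\rho$ is dominated by each of $\|\cD\|$ and $\|\cK\|$.

We first construct $\vp$. Let $\theta:=1/\cosh\frac{x_1-a}{10}$, so that $|\theta'|\le\theta/10$ and $|\theta''|\le\theta/100$. The form $\fh[\theta^{-1}y,\theta v]$ is bounded on $\fV_\g$, and
\[
\fh[\theta^{-1}y,\theta y]=\|\nabla y\|^2-\|y\theta'/\theta\|^2\ge\tfrac{24}{25}\|\nabla y\|^2.
\]
By the Lax--Milgram theorem there is a unique $p$ such that $\theta p\in\fV_\g$ and
\begin{equation}\label{p}
\fh[p,v]=\int_{\G_-}v\di x_1\quad\text{for all }v\in\theta\fV_\g.
\end{equation}
It does not depend on $a$, and $\|\theta p\|_{W_2^1(\Om)}\le C$. We let $\vp:=x_2+p$. Then $\fh[\vp,v]=0$ for the same $v$, which is the meaning of (\ref{phi}).

We recall that a function in $W_2^1(\Om)$ lying between zero and an element of $\fV_\g$ belongs to $\fV_\g$. The test functions $\theta^2p_-$ and $\theta^2(\vp-\pi)_+$ and the above coercivity give
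\begin{equation}\label{maxp}
x_2\le\vp\le\pi.
\end{equation}
The function $p_\mu:=\vp_\mu-x_2=b(1-x_2/\pi)$ satisfies the analogue of (\ref{p}) for $\fh^{(\mu)}$, and $\max\{b,x_2\}\le\vp_\mu\le b+x_2$.

\begin{lem}\label{lmPsi}
For all $\sigma>0$ and $v\in\fV_\g$,
\begin{gather}
|\psi|\le C\rho/x_2,\qquad|\psi|\le C(b+\rho^{1/2}),\label{psi}
\\
\int_{\G_-}\frac{v^2}{p+\sigma}\di x_1\le\|\nabla v\|^2.\label{pic}
\end{gather}
\end{lem}

\begin{proof}
We extend the harmonic function $\psi$ oddly through $\G_+$. The mean value theorem in the disc of radius $x_2/4$ gives the first estimate. Since $\rho\le\pi^{3/2}$, it implies the second one for $x_2\ge1$. By (\ref{maxp}), $\psi\ge-b$ everywhere.

Let $\chi\ge0$ be smooth, compactly supported and zero near $\G_+$. Testing the equation for $\vp$ by $\chi\min\{\vp/\sigma,1\}$ and letting $\sigma\to0$, we get $\fh[\vp,\chi]\le0$. Hence the even extension of $\vp$ through $\G_-$ is subharmonic. For $x_2\le1$ we average it over the disc with centre $x$ and radius $t:=\rho^{1/2}/3<1$:
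\[
\vp(x)\le b+x_2+t+C\rho/t\le\vp_\mu(x)+b+C\rho^{1/2}.
\]
This proves (\ref{psi}), the case $\rho=0$ being trivial.

For $v$ from the dense set defining $\fV_\g$, we test (\ref{p}) by $v^2/(p+\sigma)$. The pointwise inequality $\nabla p\cdot\nabla\big(v^2/(p+\sigma)\big)\le|\nabla v|^2$ gives (\ref{pic}).
\end{proof}

\begin{lem}\label{lmU}
Let $U:=\cU f$, and let $U_\infty$ be the same function for $\mu=\infty$. Then
\begin{equation}\label{U}
\|U\|_{W_2^1(\Om)}+\|\vp_\mu\nabla^2U\|\le C\|f\|,\qquad\|U-U_\infty\|\le Cb\|f\|.
\end{equation}
If $\mu<\infty$, then $\p_2U=0$ on $\G_-$.
\end{lem}

\begin{proof}
We have $\int_0^\pi\vp_\mu^{-2}\di x_2=b^{-1}=\mu+\pi^{-1}$, and $\|v\|_\G^2\le\pi\|\p_2v\|^2$ on $\fV_\emptyset$. Applying the Hardy inequality to $v-v(x_1,0)$, we obtain
\begin{equation}\label{hardy}
\|v/\vp_\mu\|\le2\|\p_2v\|+b^{-1/2}\|v\|_\G\le3\big(\|\p_2v\|^2+\mu\|v\|_\G^2\big)^{1/2}.
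\end{equation}
For $\mu=\infty$ we take $v=0$ on $\G_-$ and omit the boundary terms.

Let $u:=\cR f$. The operator $\cH^{(\mu)}$ is the sum of the commuting non-negative operators $-\p_1^2$ and $-\p_2^2$. Hence each of the quantities
\[
\|\p_1^2u\|^2,\qquad \|\p_2^2u\|^2,\qquad \|\p_2\p_1u\|^2+\mu\|\p_1u\|_\G^2
\]
is at most $\|f\|^2$. Now (\ref{hardy}) with $v=u$ and $v=\p_1u$ bounds $U$ and $\p_1U$. By the boundary condition,
\[
\p_2U=\frac{\vp_\mu\p_2u-su}{\vp_\mu^2}=\frac1{\vp_\mu^2}\int_0^{x_2}\vp_\mu\,\p_2^2u\di t,\qquad|\p_2U|\le\frac1{x_2}\int_0^{x_2}|\p_2^2u|\di t.
\]
This gives the last claim and, by the Hardy inequality, the bound for $\p_2U$. Finally, $\vp_\mu|\nabla^2U|\le|\nabla^2u|+2|\nabla U|$.

Let $u_\infty:=x_2U_\infty$. The function $y:=x_2(U-U_\infty)=u-u_\infty-p_\mu U$ vanishes on $\p\Om$, and $u-u_\infty$ is harmonic. Thus $\|\nabla y\|^2=-\fh[p_\mu U,y]$, and
\[
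\|U-U_\infty\|\le2\|\nabla y\|\le2\|\nabla(p_\mu U)\|\le Cb\|f\|.\qedhere
\]
\end{proof}

By (\ref{U}), the operators $\cR=\vp_\mu\cU$ and $\cK=\psi\,\cU$ converge in norm as $\mu\to\infty$ to those for $\mu=\infty$. The number $\rho$ converges as well. So \emph{we assume from now on that $\mu<\infty$}. The compactly supported functions in $C^\infty(\overline\Om)$ satisfying the boundary conditions form a core for $\cH^{(\mu)}$, and likewise for $\cH^{(\infty)}$. We put
\[
N(G)^2:=\|G\|^2+\|\vp_\mu\nabla G\|^2.
\]

\begin{lem}\label{lmA}
Suppose that $|\psi|\le Cb$ and that for all $G\in W_2^1(\Om)$
\[
\int_\Om|\psi|\vp_\mu G^2\di x\le\kappa_1N(G)^2,\qquad\|\psi G\|^2\le\kappa_2N(G)^2.
\]
Then $\|\cD-\cK\|_{L_2\to W_2^1}\le C\kappa_2^{1/2}$ and $\|\cD-\cK-\cK^*\|\le C(\kappa_1+\kappa_2)$.
\end{lem}

\begin{proof}
Let $u=\cR f=\vp_\mu U$ belong to the core. Then $\vp U\in\fV_\g$, and hence $r:=(\cD-\cK)f=\cH_\g^{-1}f-\vp U\in\fV_\g$. For $v\in\fV_\g$ we integrate by parts using $\p_2U=0$ on $\G_-$:
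\begin{align*}
\fh[\vp U,v]&=\fh[\vp,Uv]+\int_\Om\nabla U\cdot(\vp\nabla v-v\nabla\vp)\di x
\\
&=\int_\Om\vp\,(2\nabla U\cdot\nabla v+v\Delta U)\di x.
\end{align*}
The same calculation expresses $(f,v)=\fh^{(\mu)}[\vp_\mu U,v]$ as the last integral with $\vp_\mu$ in place of $\vp$. Therefore
\begin{equation}\label{id1}
\fh[r,v]=-\int_\Om\psi\,(2\nabla U\cdot\nabla v+v\Delta U)\di x.
\end{equation}
Since $p=\psi+p_\mu\le Cb$, the inequality (\ref{pic}) gives $\|v\|_\G^2\le Cb\|\nabla v\|^2$. The first inequality in (\ref{hardy}) then yields $N(v/\vp_\mu)\le C\|\nabla v\|$. By (\ref{U}),
\[
|\fh[r,v]|\le2\|\psi\nabla U\|\|\nabla v\|+\|\psi v/\vp_\mu\|\|\vp_\mu\Delta U\|\le C\kappa_2^{1/2}\|f\|\|\nabla v\|.
\]
Taking $v=r$ proves the first claim.

Next, $\fh[\vp U,\vp U]=\fh[\vp,\vp U^2]+\|\vp\nabla U\|^2=\|\vp\nabla U\|^2$, and similarly $(f,u)=\|\vp_\mu\nabla U\|^2$. Expanding $\|\nabla r\|^2$, we obtain
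\[
\big((\cD-\cK-\cK^*)f,f\big)=\|\nabla r\|^2-\int_\Om(2\psi\vp_\mu+\psi^2)|\nabla U|^2\di x.
\]
The modulus of the right hand side is at most $C(\kappa_1+\kappa_2)\|f\|^2$, and the operator on the left is self-adjoint.
\end{proof}

\begin{lem}\label{lmB}
For all $\g$ and $\mu$ we have $\|\cD-\cK-\cK^*\|\le C\rho$.
\end{lem}

\begin{proof}
Let first $b\ge\rho^{1/2}$. Then $|\psi|\le Cb\le C\vp_\mu$ by (\ref{psi}). The embedding $W_1^1(Q_j)\subset L_2(Q_j)$ gives
\[
\int_\Om|\psi|\vp_\mu G^2\di x\le\rho\sum_{j\in\mathbb Z}\|\vp_\mu G^2\|_{L_2(Q_j)}\le C\rho\|\vp_\mu G^2\|_{W_1^1(\Om)}\le C\rho N(G)^2.
\]
So Lemma~\ref{lmA} applies with $\kappa_1=\kappa_2=C\rho$.

Let now $b<\rho^{1/2}$, so that $|\psi|+p+p_\mu\le C\rho^{1/2}$. In this case we compare both operators with the Dirichlet one. Take $u_\infty=x_2U_\infty$ from the core of $\cH^{(\infty)}$, and let
\[
f:=-\Delta u_\infty,\qquad F:=U_\infty|_{\G_-}=\p_2u_\infty|_{\G_-}.
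\]
For $v\in\fV_\emptyset$ we have $(f,v)=\fh[u_\infty,v]+\int_{\G_-}Fv\di x_1$. Hence $y:=\cH_\g^{-1}f-u_\infty$ satisfies $\fh[y,v]=\int_{\G_-}Fv\di x_1$ on $\fV_\g$, and
\[
(f,y)=\int_{\G_-}Fy\di x_1=\max_{v\in\fV_\g}\Big(2\int_{\G_-}Fv\di x_1-\|\nabla v\|^2\Big).
\]
By (\ref{pic}) the maximum is at most $\int_{\G_-}pF^2\di x_1$. For $v=pU_\infty$ the identity (\ref{p}) gives $\|\nabla v\|^2=\int_{\G_-}pF^2\di x_1+\|p\nabla U_\infty\|^2$. Thus
\[
0\le\int_{\G_-}pF^2\di x_1-(f,\cH_\g^{-1}f-u_\infty)\le\|p\nabla U_\infty\|^2\le C\rho\|f\|^2.
\]
The same holds with $p_\mu$, $\cR$ in place of $p$, $\cH_\g^{-1}$. The role of (\ref{pic}) is then played by $b^{-1}\|v\|_\G^2\le\fh^{(\mu)}[v,v]$. Subtracting, we find
\[
\Big|(\cD f,f)-\int_{\G_-}\psi F^2\di x_1\Big|\le C\rho\|f\|^2.
\]
The function $x_2U_\infty^2$ vanishes on $\p\Om$, while $\psi$ is harmonic and vanishes on $\G_+$. By the Green formula,
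\[
\int_{\G_-}\psi F^2\di x_1=-\big(\psi,\Delta(x_2U_\infty^2)\big)=2(f,\psi U_\infty)-2\int_\Om x_2\psi|\nabla U_\infty|^2\di x.
\]
By (\ref{psi}) and (\ref{U}), the modulus of the last integral is at most $C\rho\|f\|^2$. Also $\|\psi U_\infty-\cK f\|\le C\rho^{1/2}b\|f\|\le C\rho\|f\|$, which completes the proof.
\end{proof}

\begin{lem}\label{lmSym}
Let $V\in L_\infty(\Om)$ be real and $\cA:=V\cR$. Then $\|\cA\|\le\|\cA+\cA^*\|$.
\end{lem}

\begin{proof}
The operators $\cR$ and $\mathcal B:=\cA^*\cA=\cR V^2\cR$ preserve positivity. Given $g\ge0$ in $L_2(\Om)$, let
\[
f:=\mathcal Bg,\qquad u:=\cR f,\qquad y:=\cR(Vu).
\]
These functions lie in $W_2^2(\Om)\subset L_\infty(\Om)$, and $u$, $f$, $\cH^{(\mu)}f$ are non-negative. For $\sigma>0$ put $h:=y/(u+\sigma)\in\fV_\emptyset\cap L_\infty(\Om)$. The product rule gives
\begin{align*}
(Vu,fh)={}&\fh^{(\mu)}[(u+\sigma)h,fh]
\\
={}&\int_\Om(u+\sigma)f|\nabla h|^2\di x+\frac{\mu\sigma}2\int_{\G_-}fh^2\di x_1
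\\
&+\tfrac12\fh^{(\mu)}[u,fh^2]+\tfrac12\fh^{(\mu)}[f,(u+\sigma)h^2].
\end{align*}
All four terms are non-negative. We let $\sigma\to0$ and use that $f=-\Delta u$ vanishes almost everywhere on $\{u=0\}$. By dominated convergence,
\[
(\cA^*f,\cA f)=(Vf,y)\ge0.
\]
Hence $\|\cA f\|\le\|(\cA+\cA^*)f\|$, and so
\[
(\mathcal B^3g,g)\le\|\cA+\cA^*\|^2\|\mathcal B\|^2\|g\|^2.
\]
Since $(\mathcal B^3g,g)\le(\mathcal B^3|g|,|g|)$, this holds for all $g$. Thus $\|\mathcal B\|\le\|\cA+\cA^*\|^2$.
\end{proof}

\begin{lem}\label{lmLow}
Let $\widetilde\cH$ be either $\cH^{(\mu)}$ or $\cH_{\widetilde\g}$, and let $\widetilde\vp$ be, respectively, $\vp_\mu$ or the solution of (\ref{phi}) for $\widetilde\g$. Then $[\vp-\widetilde\vp]\le C\|\cH_\g^{-1}-\widetilde\cH^{-1}\|$.
\end{lem}

\begin{proof}
The function $t:=\vp-x_2^2/\pi$ satisfies $\theta t\in\fV_\g$ and $\fh[t,\theta v]=\frac2\pi(\theta,v)$ for $v\in\fV_\g$. Integrating by parts in $x_1$ only, we find
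\[
\cH_\g(\theta t)=\tfrac2\pi\theta-2\theta'\p_1t-\theta''t.
\]
The same formula holds for $\widetilde t:=\widetilde\vp-x_2^2/\pi$ and $\widetilde\cH$. In particular, $f:=\widetilde\cH(\theta\widetilde t)$ obeys $\|f\|\le C$. With $\omega:=t-\widetilde t=\vp-\widetilde\vp$ we get
\[
\theta\omega=(\cH_\g^{-1}-\widetilde\cH^{-1})f+y,\qquad y:=-\cH_\g^{-1}(2\theta'\p_1\omega+\theta''\omega).
\]
Since $\|y\|\le2\|\nabla y\|$, we have
\[
\|\nabla y\|^2=(\omega,2\theta'\p_1y+\theta''y)\le\tfrac14\|\theta\omega\|\|\nabla y\|,\qquad\|y\|\le\tfrac12\|\theta\omega\|.
\]
Hence $\|\theta\omega\|\le C\|\cH_\g^{-1}-\widetilde\cH^{-1}\|$ for every centre $a$ of the weight $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Lemma~\ref{lmLow} gives $\rho\le C\|\cD\|$. By Lemmas~\ref{lmSym} and~\ref{lmB},
\[
\|\cK\|\le\|\cK+\cK^*\|\le\|\cD\|+C\rho\le C\|\cD\|.
\]
For the converse, fix $\chi\in C_0^\infty(\mathbb R)$ equal to one on $[0,1]$. The function $\vp_\mu\chi(x_1-a)\cos\frac{x_2}2$ has the form $\cR f$ with $\|f\|\le C$. Hence $\|\psi\cos\frac{x_2}2\|_{L_2(Q_a)}\le C\|\cK\|$. For $\sigma\in(0,1)$ we use this bound where $x_2<\pi-\sigma$, and (\ref{psi}) elsewhere:
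\[
\rho^2\le C\sigma^{-2}\|\cK\|^2+C\sigma\rho^2.
\]
A small absolute $\sigma$ gives $\rho\le C\|\cK\|$. Then $\|\cD\|\le C\|\cK\|$ by Lemma~\ref{lmB}, and (\ref{main1}) is proved.

For the upper bound in (\ref{main2}) we use the frequency splitting of \cite{BG}. Let $\beta:=b+\rho^{1/2}$. We extend $U=\cU f$ from $Q_j$ to $\mathbb R^2$ by an operator bounded in both $W_2^1$ and $W_2^2$. We write the extension as $U_1+U_2$, with Fourier transforms supported in $|k|\le\beta^{-1}$ and $|k|\ge\beta^{-1}$. The Cauchy--Schwarz inequality and the Plancherel theorem yield
\begin{gather*}
\|U_1\|_{L_\infty}\le C\ln^{1/2}(2+\beta^{-1})\|U\|_{W_2^1(Q_j)},
\\
\|U_2\|_{L_2}\le C\beta\|U\|_{W_2^1(Q_j)},\qquad\|U_2\|_{L_\infty}\le C\beta\|U\|_{W_2^2(Q_j)}.
\end{gather*}
If $b\le\rho^{1/2}$, we combine the second bound with (\ref{psi}). Otherwise we use the third one. In both cases
\[
\|\psi U\|_{L_2(Q_j)}\le C\rho\ln^{1/2}(2+\beta^{-1})\big(\|U\|_{W_2^1(Q_j)}+b\|U\|_{W_2^2(Q_j)}\big).
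\]
It remains to sum the squares over $j$, to apply (\ref{U}), and to note that $\beta^{-1}\le1+\min\{\mu,\rho^{-1}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $B_j$ be the open disc with diameter $I_j$, and let $\chi_j\in C_0^\infty(B_j)$ be a rescaled copy of a fixed non-zero radial function $\chi\ge0$. Then $\chi_j\in\fV_\g$ and $\p_2\chi_j=0$ on $\G_-$, so
\[
-(\psi,\Delta\chi_j)=\fh[\psi,\chi_j]=-\fh[\vp_\mu,\chi_j]=s\int_{\G_-}\chi_j\di x_1=cs|I_j|.
\]
Since $\|\Delta\chi_j\|=C|I_j|^{-1}$, we get $\|\psi\|_{L_2(B_j\cap\Om)}\ge cs|I_j|^2$. The half-discs are disjoint and lie in one $Q_a$, and (\ref{main2}) gives the first claim. The second follows by the H\"older inequality.
\end{proof}

\section{Uniform resolvent convergence for $\cH_\e$}

This section contains the proof of Theorem~\ref{th3}. The function $X$ in (\ref{X}) can be rewritten as
\[
X=\RE\ln\Big(\sin z+\sqrt{\sin^2z-\sin^2\eta}\Big)-\xi_2.
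\]
It goes back to Gadyl'shin, and we use the following properties from \cite[Sec.~3]{BC}. It is harmonic, $\pi$-periodic in $\xi_1$ and continuous for $\xi_2\ge0$. On the axis $\xi_2=0$ it equals $\ln\sin\eta$ for $|\xi_1-\pi j|<\eta$, and $\p X/\p\xi_2=-1$ between these segments. Its singularities are of square root type, so it belongs locally to $W_2^1$.

We denote $w:=z-\pi/2$, $T:=(0,\pi)\times(0,1)$, and
\[
\Sigma:=\{\xi: |\RE w|\le\IM w,\ \E^{-L/2}\le|w|\le\E^{-L/4}\}.
\]

\begin{lem}\label{lmX}
The first Fourier harmonic of $X$ is $-d^2\E^{-2\xi_2}\cos2\xi_1$. There is an absolute constant $L_0\ge2$ such that
\begin{align}
&|X|\le Cd^2\E^{-2\xi_2}&&\text{for }\xi_2\ge1,\label{X1}
\\
&\ln(|1-q|/2)\le X\le\ln2&&\text{for }\xi_2>0,\label{X2}
\\
&|X|\le Cd^2/(|w|+d)&&\text{in }T,\text{ if }d\le1/2,\label{X3}
\\
&X\ge cd^2/|w|&&\text{in }\Sigma,\text{ if }L\ge L_0.\label{X4}
\end{align}
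\end{lem}

\begin{proof}
The functions
\[
\frac{S^2}{(1+q)^2}=1-\frac{d^2}{\cos^2z},\qquad\frac{S^2}{(1-q)^2}=1-\frac{\sin^2\eta}{\sin^2z}
\]
omit the ray $(-\infty,0]$ for $\xi_2>0$. Hence $\RE\frac S{1\pm q}>0$, and therefore
\[
|1\pm q+S|\ge\max\{|1\pm q|,\,|1\pm q-S|\}.
\]
With the lower sign and $|S|\le2$, this gives (\ref{X2}). Since $(1+q)^2-S^2=4qd^2$, the upper sign gives
\[
X=\ln|1+\Phi|,\qquad\Phi:=-\frac{2qd^2}{1+q+S},\qquad|\Phi|\le\min\Big\{\frac{2|q|d^2}{|1+q|},\,d\Big\}.
\]
This implies (\ref{X1}). It also implies (\ref{X3}), because $|1+q|=|1-\E^{2\iu w}|\ge c|w|$ in $T$. The expansion $\Phi=-d^2q+\mathcal O(q^2)$ gives the first harmonic.

As $L\to\infty$, we have $w\to0$ and $d/|w|\to0$ uniformly in $\Sigma$. Thus $S/(1+q)\to1$ and $\Phi=\frac{\iu d^2}{2w}(1+o(1))$. Since $\RE(\iu/w)\ge2^{-1/2}|w|^{-1}$ in $\Sigma$, we obtain (\ref{X4}).
\end{proof}

By (\ref{mu}) we have $\vp_\mu=s(x_2-\e\ln\sin\eta)$. So $\vp_\mu+s\e X(x/\e)$ is harmonic and satisfies the conditions (\ref{phi}) on $\G_-$ exactly. On $\G_+$ we use (\ref{X1}). The maximum principle, proved as in (\ref{maxp}), gives
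\begin{equation}\label{rep}
\psi=s\e X(x/\e)+\vartheta,\qquad|\vartheta|\le Cm\E^{-2\pi/\e},\qquad m:=s\e d^2.
\end{equation}
The right hand side of (\ref{per}) is comparable with $m(\e L)^{1/2}+m\e L$. We put $\langle G\rangle:=\sup_{x_2}\|G(\cdot,x_2)\|_{L_2(\mathbb R)}$.

\begin{lem}\label{lmM}
We have $\rho\le Cm(\e L)^{1/2}$, and for all $G\in W_2^1(\Om)$
\begin{equation}\label{mult}
\|\psi G\|^2\le Cm^2\e L\big(\langle G\rangle^2+\e L\|\nabla G\|^2\big).
\end{equation}
\end{lem}

\begin{proof}
By (\ref{X1})--(\ref{X3}), $\|X\|_{L_2(\Pi)}^2\le Cd^4L$. Together with (\ref{rep}) this bounds $\rho$. We claim that
\begin{equation}\label{cell}
\|XV\|_{L_2(T)}^2\le Cd^4\big(L\|V\|_{L_2(T)}^2+L^2\|\nabla V\|_{L_2(T)}^2\big),\qquad V\in W_2^1(T).
\end{equation}
For $d\ge1/2$ this follows from (\ref{X2}) and the embedding $W_2^1(T)\subset L_4(T)$. For $d<1/2$ we write $V$ as its mean value plus a function $V_0$. The mean value produces the first term. By (\ref{X3}),
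\[
|X|\le\frac{Cd^2L}{|w|\ln(4/|w|)}\quad\text{in }T.
\]
The logarithmic Hardy inequality and the Poincar\'e inequality give
\[
\int_T\frac{V_0^2\di\xi}{|w|^2\ln^2(4/|w|)}\le C\|V_0\|_{W_2^1(T)}^2\le C\|\nabla V\|_{L_2(T)}^2,
\]
and (\ref{cell}) follows.

We rescale (\ref{cell}), sum over the periods, and use $\int_{x_2<\e}G^2\di x\le\e\langle G\rangle^2$. This bounds the contribution of $s\e X$ over $x_2<\e$ as required. By (\ref{X1}) and (\ref{rep}), the remaining contributions are at most $Cm^2\e\langle G\rangle^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
The upper bound follows from (\ref{main1}), (\ref{U}) and (\ref{mult}), since $\langle G\rangle\le C\|G\|_{W_2^1(\Om)}$.

Let $\widetilde\g$ be $\g_\e$ shifted by $\e\pi/2$, and mark the related objects by a tilde. Put
\[
\Theta:=\|\cH_\e^{-1}-\cH_{\widetilde\g}^{-1}\|=\|\cD-\widetilde\cD\|,\qquad\omega:=\psi-\widetilde\psi.
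\]
An operator commuting with the translations is equally distant from the resolvents of $\cH_\e$ and $\cH_{\widetilde\g}$. By (\ref{J}) and the triangle inequality, this distance is at least $c\Theta$. So it suffices to prove
\begin{equation}\label{Theta}
\Theta\ge cm(\e L)^{1/2}+cm\e L.
\end{equation}

The shift changes the sign of the first harmonic of $X$. Hence (\ref{rep}) gives $[\omega]\ge cm\e^{1/2}$ if $\e_0$ is small. By (\ref{X3}), the shifted function $X$ is $\mathcal O(d^2)$ in $\Sigma$. Enlarging $L_0$ if needed, we deduce from (\ref{X4}) that
\begin{equation}\label{om}
\omega\ge cm/|w|\quad\text{for }x/\e\in\Sigma,\quad L\ge L_0,
\end{equation}
and the same holds in every period. Since $\int_\Sigma|w|^{-2}\di\xi=\pi L/8$, we obtain $[\omega]\ge cm(\e L)^{1/2}$ for all $L$. Lemmas~\ref{lmLow} and~\ref{lmM} and the inequality $[\omega]\le2\rho$ now give
\[
\rho\asymp m(\e L)^{1/2}\le C\Theta.
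\]
This proves (\ref{Theta}) for $L\le L_0$.

Let $L\ge L_0$. We apply Lemma~\ref{lmSym} to $\cA:=\cK-\widetilde\cK=(\omega/\vp_\mu)\cR$, and Lemma~\ref{lmB} to both sets:
\[
\|\cA\|\le\|\cA+\cA^*\|\le\Theta+C\rho\le C\Theta.
\]
Fix a smooth $\chi$ with $\chi(t)=0$ for $t\le0$ and $\chi(t)=1$ for $t\ge1/4$. Put
\[
U:=L^{1/2}\chi\big(-L^{-1}\ln|w|\big),\qquad w=\frac{x_1+\iu x_2}\e-\frac\pi2.
\]
Since $\p_2U=0$ on $\G_-$, we have $U=\cU f$ with $f:=-\vp_\mu\Delta U-2s\p_2U$. The function $f$ is supported in $\E^{-L/4}\le|w|\le1$. There $b\le\e d^2\le\e|w|$, so that $\vp_\mu\le2\e|w|$ and $|f|\le CL^{-1/2}(\e|w|)^{-1}$. Thus $\|f\|\le C$.

On the other hand, $U=L^{1/2}$ for $x/\e\in\Sigma$, and (\ref{om}) gives $\|\cA f\|=\|\omega U\|\ge cm\e L$. This proves (\ref{Theta}).
\end{proof}

\section{Correctors and the leading term}

In this section we prove Theorem~\ref{th4}. For $\eta\le\pi/3$ we have $d\asymp L\asymp1$ and $\e\le Cb$. By (\ref{maxp}), (\ref{X2}) and (\ref{rep}), $-b\le\psi\le Cb$.

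For a smooth compactly supported $G$ vanishing on $\G_+$ we have $\fh[\vartheta,\vartheta G^2]=0$, that is, $\|\nabla(\vartheta G)\|=\|\vartheta\nabla G\|$. Since $W-W_\e=\vartheta/\vp_\mu$, this gives
\[
\|(W-W_\e)\cR\|_{L_2\to W_2^1}\le Cm\E^{-2\pi/\e}.
\]
So it suffices to prove (\ref{cor1}) and (\ref{cor2}) with $W$ in place of $W_\e$.

\emph{Upper bounds.} The proof of Lemma~\ref{lmM} for $d\ge1/2$ applies equally to $(1+\xi_2)|X|^k$, $k=1,2$, and gives
\begin{equation}\label{mk}
\int_\Om\Big(1+\frac{x_2}\e\Big)|\psi|^kG^2\di x\le Cm^k\e\big(\langle G\rangle^2+\e\|\nabla G\|^2\big).
\end{equation}
By the trace inequality $\langle G\rangle^2\le C(b^{-1}\|G\|^2+b\|\nabla G\|^2)$, the last bracket is at most $Cb^{-1}N(G)^2$. Also $\vp_\mu\le Cb(1+x_2/\e)$. Thus Lemma~\ref{lmA} applies with
\[
\kappa_1=Cs\e^2,\qquad\kappa_2=Cs^2\e^3b^{-1}=Cs\mu\e^3\le Cs\e^2.
\]
This proves (\ref{cor2}). Let $\cD_\iu$ be the difference of the resolvents in (\ref{per}), and let $\cJ:=(1-\iu\cR)^{-1}$. The operator in (\ref{cor1}) equals
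\[
\mathcal E:=\cD_\iu-\cK\cJ=(\cD-\cK)\cJ+\iu\cH_\e^{-1}\cD_\iu.
\]
Lemma~\ref{lmA} and (\ref{per}) give the upper bound in (\ref{cor1}).

\emph{The norm of $\cK$.} Let $U=\cU f$. Let $U^0(x_1)$ be the step function equal on each period $(\e\pi j,\e\pi(j+1))$ to the mean value of $U(\cdot,0)$. The Poincar\'e inequality in the rescaled cells $T$ and integration in $x_2$ give
\[
\|U(\cdot,x_2)-U^0\|_{L_2(\mathbb R)}^2\le C(\e+x_2)\|\nabla U\|^2.
\]
We combine this with (\ref{cell}) in each cell, with (\ref{X1}) for $x_2>\e$, and with (\ref{rep}). The result is $\|\psi(U-U^0)\|\le Cm\e\|f\|$. Computing $\|\psi U^0\|$ period by period, we obtain
\[
\|\cK f\|=s\e^{3/2}\pi^{-1/2}\|X\|_{L_2(\Pi)}\|U\|_\G+\mathcal O(s\e^2)\|f\|.
\]
After the Fourier transform in $x_1$,
\[
\widehat U(k,0)=\frac1{b(\mu+k\coth\pi k)}\int_0^\pi\frac{\sinh k(\pi-t)}{\sinh k\pi}\widehat f(k,t)\di t.
\]
The first factor is at most $1$ and the kernel is at most $1-t/\pi$, with equalities at $k=0$. So the map $f\mapsto U|_{\G_-}$ has norm $(\pi/3)^{1/2}$. Since $\|X\|_{L_2(\Pi)}\asymp1$ by Lemma~\ref{lmX},
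\begin{equation}\label{K}
\|\cK\|=3^{-1/2}\|X\|_{L_2(\Pi)}\,s\e^{3/2}\big(1+\mathcal O(\e^{1/2})\big)\asymp m\e^{1/2}.
\end{equation}

\emph{The square of $\cK$.} By (\ref{hardy}), the operator $\cU^*=\cR\vp_\mu^{-1}$ maps $L_2(\Om)$ into $W_2^1(\Om)$ with norm at most $C$. We have $(\cU\cK f,g)=\int_\Om\psi\,(\cU f)(\cU^*g)\di x$. Hence (\ref{mk}) with $k=1$ gives
\[
\|\cU\cK\|\le Cm\e\le C\e^{1/2}\|\cK\|.
\]
For $G:=\cU\cK f$ we have $\|\nabla G\|\le C\|\cK\|\|f\|$ and $\langle G\rangle^2\le2\|G\|\|\nabla G\|$. Applying (\ref{mk}) with $k=2$ to $\cK^2f=\psi G$, and recalling that $\cR=\vp_\mu\cU$, we arrive at
\begin{equation}\label{K2}
\|\cK^2\|\le C\e^{1/4}\|\cK\|^2,\qquad\|\cR\cK\|\le C\e^{1/2}\|\cK\|.
\end{equation}
Consider the row operator $\mathcal M:=(\cK,\cK^*)$. The matrix $\mathcal M^*\mathcal M$ has diagonal entries $\cK^*\cK$, $\cK\cK^*$ and off-diagonal entries $\cK^2$, $(\cK^*)^2$. So $\|\cK\cK^*+\cK^*\cK\|=\|\mathcal M\|^2\le\|\cK\|^2+\|\cK^2\|$. Together with Lemma~\ref{lmSym} this gives
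\[
\|\cK\|^2\le\|\cK+\cK^*\|^2\le\|\cK\|^2+3\|\cK^2\|.
\]
Now (\ref{cor3}) follows from (\ref{cor2}), (\ref{K}) and (\ref{K2}).

\emph{The lower bound in (\ref{cor1}).} The operators $\cD_\iu$ and $\cJ$ coincide with their transposes. Subtracting from $\mathcal E$ its transpose, we get $2\|\mathcal E\|\ge\|\cK\cJ-\cJ\cK^*\|$. We multiply by $\cK^*$ on the left:
\[
2\|\cK\|\|\mathcal E\|\ge\|\cK^*\cK\cJ\|-\|\cK\cJ^*\cK\|\ge\big(17^{-1/2}-C\e^{1/4}\big)\|\cK\|^2.
\]
Here we used (\ref{K2}) and $\cJ^*=1-\iu\cJ^*\cR$. After decreasing $\e_0$, we conclude that $\|\mathcal E\|\ge cs\e^{3/2}$, already in the operator norm in $L_2(\Om)$.

\emph{The case (\ref{neu}).} For small $\e$ we have $\mu\le\mu_*\le1$ and $\eta=\E^{-1/(\e\mu_*)}\le\e$. Therefore
\[
0\le\mu_*-\mu=\e\mu\mu_*\ln\frac\eta{\sin\eta}\le C\e^3\mu_*^2.
\]
By the trace inequality, the resolvents of $\cH^{(\mu)}$ and $\cH^{(\mu_*)}$ at $0$ and at $\iu$ differ by at most $C(\mu_*-\mu)$ in the norm $L_2\to W_2^1$. Multiplication by $1+W_\e=(\vp-\vartheta)/\vp_\mu$ is uniformly bounded in $\fV_\emptyset$, because $\vp_\mu\ge c$ and $\|\nabla((\vp-\vartheta)G)\|=\|(\vp-\vartheta)\nabla G\|$ for $G\in\fV_\emptyset$. So replacing $\cH^{(\mu)}$ by $\cH^{(\mu_*)}$ changes the norms in (\ref{per}), (\ref{cor1}) and (\ref{cor3}) by $\mathcal O(\e^3\mu_*^2)$.

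Finally, as $\eta\to0$, the bounds (\ref{X1}), (\ref{X2}) and dominated convergence show that $X$ tends in $L_2(\Pi)$ to
\[
\ln|1-q|=-\sum_{n\ge1}n^{-1}\E^{-2n\xi_2}\cos2n\xi_1.
\]
The squared norm of this function is $\pi\zeta(3)/8$. Substituting it into (\ref{cor3}) gives (\ref{cor4}) and completes the proof of Theorem~\ref{th4}.

\begin{thebibliography}{99}

\bibitem{B22} D.I. Borisov, Homogenization for operators with arbitrary perturbations in coefficients, arXiv:2206.09331.

\bibitem{B23} D.I. Borisov, Operator estimates in two-dimensional problems with a frequent alternation in the case of small parts with the Dirichlet condition, Proc. Steklov Inst. Math. 321, suppl.~1 (2023), S33--S52.

\bibitem{BBC1} D. Borisov, R. Bunoiu, G. Cardone, On a waveguide with frequently alternating boundary conditions: homogenized Neumann condition, Ann. Henri Poincar\'e 11 (2010); arXiv:1010.2072.

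\bibitem{BBC2} D. Borisov, R. Bunoiu, G. Cardone, Waveguide with non-periodically alternating Dirichlet and Robin conditions: homogenization and asymptotics, Z. Angew. Math. Phys. 64 (2013); arXiv:1203.0210.

\bibitem{BC} D. Borisov, G. Cardone, Homogenization of the planar waveguide with frequently alternating boundary conditions, J. Phys. A 42 (2009), 365205; arXiv:0905.0338.

\bibitem{BK} D.I. Borisov, M.N. Konyrkulzhaeva, Operator $L_2$-estimates for two-dimensional problems with rapidly alternating boundary conditions, J. Math. Sci. 267 (2022).

\bibitem{BS} D.I. Borisov, R.R. Suleimanov, On operator estimates for elliptic equations in two-dimensional domains with fast oscillating boundary and frequent alternation of boundary conditions, Sb. Math. 216 (2025), 1037--1054.

\bibitem{BM} D. Bresch, V. Milisic, High order multi-scale wall-laws, Part I: the periodic case, arXiv:math/0611083.

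\bibitem{BG} H. Brezis, T. Gallouet, Nonlinear Schr\"odinger evolution equations, Nonlinear Anal. 4 (1980), 677--681.

\bibitem{Bu} D. Bucur, Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian, Arch. Ration. Mech. Anal. 206 (2012), 1073--1083.

\bibitem{DG} G. Dal Maso, A. Garroni, New results on the asymptotic behavior of Dirichlet problems in perforated domains, Math. Models Methods Appl. Sci. 4 (1994), 373--407.

\bibitem{JM} W. J\"ager, A. Mikeli\'c, On the roughness-induced effective boundary conditions for an incompressible viscous flow, J. Differential Equations 170 (2001), 96--122.

\bibitem{MV} V.G. Maz'ya, I.E. Verbitsky, The Schr\"odinger operator on the energy space: boundedness and compactness criteria, Acta Math. 188 (2002), 263--302.

\bibitem{Sh1} T.F. Sharapov, On the resolvent of multidimensional operators with frequently changing boundary conditions in the case of the homogenized Dirichlet condition, Sb. Math. 205 (2014), 1492--1527.

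\bibitem{Sh2} T.F. Sharapov, On resolvent of multi-dimensional operators with frequent alternation of boundary conditions: critical case, Ufa Math. J. 8:2 (2016), 65--94.

\end{thebibliography}

\end{document}
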